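\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Neg}{Neg}
\begin{document}
\title{Many Exponentials on a $\kappa$-bounded\\ Power Series Field: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kuhlmann and Shelah [K--S] equipped a single field of $\kappa$-bounded
power series with $2^\kappa$ exponentials of pairwise distinct growth
rates, each giving a model of real exponentiation. We give a shorter
proof of their theorem, for the same fields and the same exponentials.
Every positive infinite element turns out to lie between the logarithm and
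the exponential of one of the initial monomials. This alone forces the
growth axiom and determines the growth rate. Passing to a subfield, we
also obtain, for every infinite cardinal $\lambda$, a real closed field of
cardinality $\lambda$ with $2^\lambda$ such exponentials.
\end{abstract}

\section{Introduction.}
Wilkie [W] proved that the theory $T_{\exp}$ of the real exponential field
is model complete and o-minimal. Its models can be recognized by a
criterion of Ressayre [Re]: the exponential must behave correctly on a
bounded interval, and must outgrow all powers. Van den Dries, Macintyre and
Marker [D--M--M] extended this to the theory $T_{{\rm an},\exp}$, in which
all restricted analytic functions are present.

A full power series field $\R((G))$ with $G\ne0$ has no exponential
[K--K--S]. F.-V.~and S.~Kuhlmann [K--K] built models of prescribed
exponential rank as unions of such fields, and noted that a union of
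regular uncountable length $\kappa$ yields a $\kappa$-bounded power series
field. Answering a question of Marker, Kuhlmann and Shelah [K--S] then
realized $2^\kappa$ ranks on {\it one} such field $K$. They build $K$ from a
chain $\Gamma_0$, and attach a logarithm to each increasing automorphism
$\sigma$ of $\Gamma_0$. Later, [B--K--M--M] constructed exponentials on the
$\kappa$-bounded fields whose value group is isomorphic to their additive
group, and showed that the fields of [K--S] need not be of this kind.

The proof in [K--S] tracks the logarithm through the stages of the
construction. It uses one transfinite induction to extend $\sigma$, one
for the growth axiom, one to compute the rank, and one to tell the ranks
apart (Proposition 5, Proposition 4, Theorem 8 and Proposition 13 there).

In this paper we evaluate the logarithm only at the monomials $x_a$,
$a\in\Gamma_0$, where $\log x_a=x_{\sigma a}$. Every positive infinite
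element lies between $x_{\sigma a}$ and $x_{\sigma^{-1}a}$ for some $a$.
This is a property of the ordering, proved before any logarithm is chosen.
Once it is known, the growth axiom and the rank follow together from the
monotonicity of $\log$, whatever its values on the other monomials. The
extension of $\sigma$ comes from iterating a monotone operation, with no
comparison of cases, and the ranks are told apart without induction. What
remains of the transfinite part is two short arguments about chains.

The field, the formula for the logarithm, the extension of $\sigma$, and the
idea of coding sets by ordered sums are all taken from [K--S]. The descent
along minima of supports in our Proposition \ref{locate} also underlies
their Proposition 4 and Theorem 8. Treating the Hahn group as a functor
follows [B--K--M--M]. No result of these papers is assumed. Apart from
textbook facts we quote only (A) and (B) of Section 2, on which [K--S]
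relies as well.

Section 2 fixes notation, and Section 3 contains the Main Lemma. In
Section 4 we recall the iterated lexicographic power and prove the two
facts needed about it. Section 5 gives the models and their ranks
(Theorems 7, 8 and 9 of [K--S]), and Section 6 gives chains with many ranks
(Corollary 14 there). This completes the proof. Section 7 is a supplement:
it produces models of cardinality $\kappa$ without the hypothesis
$\kappa^{<\kappa}=\kappa$ used in [K--S].

\section{Preliminaries}
A {\bf chain} is a linearly ordered set. Products of chains are ordered
lexicographically. An automorphism $\sigma$ of a chain $X$ is
{\bf increasing} if $\sigma x>x$ for all $x$. In that case
\[x\sim x'\quad\Longleftrightarrow\quad
\sigma^{-n}x\le x'\le\sigma^nx\ \mbox{ for some }n\in\N\]
is an equivalence relation with convex classes. The order type of
$X/{\sim}$ is the {\bf rank} of $(X,\sigma)$.

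For an ordered field $F$, let $R_v$ be its ring of finite elements (the
natural valuation ring), $U$ the group of positive units of $R_v$, and $P$
the set of positive infinite elements. A {\bf logarithm} is an isomorphism
of ordered groups $\log:(F^{>0},\cdot)\to(F,+)$ with $\log U=R_v$. Its
inverse $\exp$ is an {\bf exponential}. A logarithm maps $P$ onto $P$. If
$\log y<y$ for all $y\in P$, then $\log$ is an increasing automorphism of
$P^*$, the chain $P$ with its order reversed. The rank of $(P^*,\log)$ is
the {\bf logarithmic rank}, also called the {\bf exponential rank}. It is
invariant under isomorphisms of ordered exponential fields.

Fix a regular uncountable cardinal $\kappa$. For a chain $X$, the
{\bf $\kappa$-bounded Hahn group} $H(X)=(\R^X)_\kappa$ consists of the
formal sums $g=\sum_{x\in X}g_x1_x$ with real coefficients whose support is
well-ordered and of cardinality $<\kappa$. The sign of $g\neq0$ is that of
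its coefficient at $\min\supp g$. If $X\subseteq Y$, then
$H(X)\subseteq H(Y)$. An isomorphism of chains $s:X\to Y$ induces an
isomorphism of ordered groups
\[\hat s:H(X)\to H(Y),\qquad \sum g_x1_x\mapsto\sum g_x1_{sx}\,.\]

Let $G$ be a divisible ordered abelian group. Writing $t^g$ for $1_g$ and
multiplying series as usual turns $H(G)$ into the {\bf $\kappa$-bounded
power series field} $K=\R((G))_\kappa$, with natural valuation
$v(y)=\min\supp y$. Put $\Neg K=H(G^{<0})$. We have the lexicographic
decompositions
\begin{equation}\label{dec}
K=\Neg K\oplus R_v\,,\qquad K^{>0}=\{t^g\mid g\in G\}\times U\,.
\end{equation}

Let $T_{\rm an}$ be the theory of the real field with all restricted
analytic functions, and $T_e$ the theory of the real field with the
restriction $e$ of the exponential to $[-1,1]$. We use the following
published results.
\begin{itemize}
\item[(A)] ([N], [D--M--M, Section 2].) Real power series can be evaluated
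at infinitesimals of $\R((G))$, and Taylor expansion makes $\R((G))$ a model
of $T_{\rm an}$. So is every subfield containing $\R$ that is closed under
the restricted analytic functions and under roots of positive elements.
\item[(B)] ([Re], [D--M--M, Section 4].) Suppose that an exponential on a
model of $T_e$ (respectively $T_{\rm an}$) agrees with $e$ on $[-1,1]$ and
satisfies the {\bf growth axiom}
\[\mbox{(GA)}\qquad y>n^2\ \Longrightarrow\ \exp y>y^n\qquad(n\ge1).\]
Then it gives a model of $T_{\exp}$ (respectively $T_{{\rm an},\exp}$).
\end{itemize}
The value of a power series has its support in the monoid generated by the
supports of the arguments. As $\kappa$ is uncountable, $K$ is closed under
such evaluations. The binomial series then provides roots of positive
elements, so $K\models T_{\rm an}$ by (A). For $r\in\R$ and infinitesimal
$\varepsilon$, put
\begin{equation}\label{finite}
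\exp(r+\varepsilon)={\rm e}^r\sum_{i\ge0}\varepsilon^i/i!\;.
\end{equation}
By the formal identities for the exponential and logarithmic series, this
is an isomorphism of ordered groups $R_v\to U$. We write $\log u$ for its
inverse at $u\in U$. The map (\ref{finite}) agrees with $e$ on $[-1,1]$. It
satisfies (GA) on $R_v$, because ${\rm e}^r>r^n$ for real $r\ge n^2$.

\section{The Main Lemma.}
\begin{lemma}\label{main}
Let $\log$ be a logarithm on an ordered field, $\sigma$ an increasing
automorphism of a chain $\Gamma_0$, and $a\mapsto x_a$ an order reversing
embedding of $\Gamma_0$ into $P$. Assume that
\begin{itemize}
\item[\rm(i)] $\log x_a=x_{\sigma a}$ for all $a\in\Gamma_0$;
\item[\rm(ii)] for every $y\in P$ there is $a\in\Gamma_0$ with
$x_{\sigma a}<y<x_{\sigma^{-1}a}$.
\end{itemize}
Then $\exp y>y^n$ for all $y\in P$ and $n\ge1$, and the logarithmic rank
equals the rank of $(\Gamma_0,\sigma)$.
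\end{lemma}
\begin{proof}
Let $y\in P$ and take $a$ as in (ii), so that $\log x_a<y<\exp x_a$. If
$y\le x_a$, then $\log y\le\log x_a<y$. If $y>x_a$, then $\log y<x_a<y$.
Thus $\log y<y$ throughout $P$. Applying this to
$\sqrt y=\exp(\frac12\log y)\in P$ gives
\[n\log y=2n\log\sqrt y<2n\sqrt y<y\,,\]
that is, $y^n<\exp y$.

By (i), the map $a\mapsto x_a$ embeds $(\Gamma_0,\sigma)$ into
$(P^*,\log)$, so $a\sim b$ if and only if $x_a\sim x_b$. By (ii), its image
meets every class. Hence it induces an isomorphism
$\Gamma_0/{\sim}\to P^*/{\sim}$.
\end{proof}

\section{The iterated lexicographic power.}
Let $\Gamma_0$ be a nonempty chain. Following [K--S], we define increasing
chains $\Gamma_\alpha$ ($\alpha\le\kappa$) and compatible embeddings
$\iota:\Gamma_\alpha\to H(\Gamma_\alpha)^{<0}$. On $\Gamma_0$, put
$\iota(a)=-1_a$. To get $\Gamma_{\alpha+1}$, adjoin to $\Gamma_\alpha$ the
missing preimages, so that $\iota$ extends to an isomorphism of chains from
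$\Gamma_{\alpha+1}$ onto $H(\Gamma_\alpha)^{<0}$. At limits, take unions.
The chain $\Gamma=\Gamma_\kappa$ is the $\kappa$-th {\bf iterated
lexicographic power} of $\Gamma_0$. From now on,
\[G=H(\Gamma)\qquad\mbox{and}\qquad K=\R((G))_\kappa\,.\]
Since $\kappa$ is regular, the support of each $g\in G$ lies in some
$\Gamma_\alpha$ with $\alpha<\kappa$. So $\iota$ maps $\Gamma$ onto
$G^{<0}$, and we use it to identify these two chains. Then
\begin{equation}\label{ident}
\Gamma=G^{<0},\qquad
\Gamma_{\alpha+1}=H(\Gamma_\alpha)^{<0},\qquad
a=-1_a\ \mbox{ for }a\in\Gamma_0\,.
\end{equation}

\begin{proposition}\label{locate}
Let $\sigma$ be an increasing automorphism of $\Gamma_0$. Every
$\gamma\in\Gamma$ satisfies $\sigma^{-1}a<\gamma<\sigma a$ for some
$a\in\Gamma_0$.
\end{proposition}
\begin{proof}
Use induction on the first stage at which $\gamma$ appears. If
$\gamma\in\Gamma_0$, take $a=\gamma$. If $\gamma\in\Gamma_{\alpha+1}$, then
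$\min\supp\gamma\in\Gamma_\alpha$, so
$\sigma^{-1}a<\min\supp\gamma<\sigma a$ for some $a\in\Gamma_0$. As
$\gamma$ is negative, this gives $-1_{\sigma^{-1}a}<\gamma<-1_{\sigma a}$.
By (\ref{ident}), that is the assertion.
\end{proof}

\begin{proposition}\label{extend}
Every automorphism $\sigma$ of $\Gamma_0$ extends to an automorphism $\tau$
of $\Gamma$ which agrees with $\hat\tau$ on $\Gamma=G^{<0}$.
\end{proposition}
\begin{proof}
If $s$ is an automorphism of $\Gamma_\alpha$, then $\hat s$ restricts to an
automorphism $s'$ of $H(\Gamma_\alpha)^{<0}=\Gamma_{\alpha+1}$. The
operation $s\mapsto s'$ preserves inclusion of maps. Moreover
$\sigma\subseteq\sigma'$, since $\sigma'(-1_a)=-1_{\sigma a}$. Put
$\sigma_0=\sigma$ and $\sigma_{\alpha+1}=\sigma_\alpha'$, and take unions at
limits. These maps form an increasing sequence, because
$\sigma_\alpha\subseteq\sigma_\alpha'$ by induction: at a successor, apply
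the operation to the preceding inclusion; at a limit $\mu$, use
$\sigma_\alpha\subseteq\sigma_\alpha'\subseteq\sigma_\mu'$ for all
$\alpha<\mu$. Now take $\tau=\sigma_\kappa$. On $\Gamma_{\alpha+1}$, both
$\tau$ and $\hat\tau$ equal $\sigma_\alpha'$.
\end{proof}

\section{$\kappa$-bounded models and their growth rates.}
For an automorphism $\tau$ of $\Gamma$, for $g=\sum g_\gamma1_\gamma\in G$
and for $u\in U$, put
\begin{equation}\label{log}
\log_\tau(t^gu)=-\sum_{\gamma\in\Gamma}g_\gamma\,t^{\tau\gamma}+\log u\,.
\end{equation}
Since $\tau$ maps $\Gamma$ isomorphically onto $G^{<0}$, the map
$g\mapsto\sum g_\gamma t^{\tau\gamma}$ is an isomorphism of ordered groups
from $G$ onto $\Neg K$. Also $t^g>1$ if and only if $g<0$. By (\ref{dec}),
$\log_\tau$ is therefore a logarithm on $K$. Its inverse $\exp_\tau$ is
given on $R_v$ by (\ref{finite}), whatever $\tau$ may be.

\begin{theorem}\label{model}
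Let $\sigma$ be an increasing automorphism of $\Gamma_0$, and $\tau$ any
automorphism of $\Gamma$ extending it. Then $(K,\exp_\tau)$ is a model of
$T_{{\rm an},\exp}$, hence of $T_{\exp}$. Its logarithmic rank is the rank
of $(\Gamma_0,\sigma)$.
\end{theorem}
\begin{proof}
For $a\in\Gamma_0$ put $x_a=t^a=t^{-1_a}$. This is an order reversing
embedding of $\Gamma_0$ into $P$, and (\ref{log}) gives
$\log_\tau x_a=t^{\tau a}=x_{\sigma a}$. If $y\in P$, then
$v(y)\in G^{<0}=\Gamma$. Proposition \ref{locate} gives $a\in\Gamma_0$ with
$\sigma^{-1}a<v(y)<\sigma a$, whence $x_{\sigma a}<y<x_{\sigma^{-1}a}$. Now
Lemma \ref{main} yields the rank, and (GA) on $P$. Since (GA) also holds on
$R_v$, we conclude by (B).
\end{proof}

\begin{theorem}[Kuhlmann--Shelah]\label{many}
Let $\kappa$ be regular and uncountable, and let $\Gamma_0$ be any chain
with $2^\kappa$ increasing automorphisms of pairwise distinct ranks. Then
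$K=\R((G))_\kappa$ has $2^\kappa$ exponentials which agree on the valuation
ring, have pairwise distinct exponential ranks, and each make $K$ a model
of $T_{\exp}$. In particular, these models are pairwise non-isomorphic. If
$\card\Gamma_0=\kappa=\kappa^{<\kappa}$, then $\card K=\kappa$.
\end{theorem}
\begin{proof}
Extend each automorphism by Proposition \ref{extend}, and apply Theorem
\ref{model}. If $\kappa^{<\kappa}=\kappa$, then $2^{\aleph_0}\le\kappa$, so
$\card X\le\kappa$ implies $\card H(X)\le\kappa$. Thus
$\card\Gamma_0=\kappa$ bounds the cardinalities of all $\Gamma_\alpha$, of
$G$ and of $K$ by $\kappa$. The $x_a$ are $\kappa$ distinct elements of $K$.
\end{proof}

\section{A chain with many ranks.}
Taking $\lambda=\kappa$ below gives a chain of cardinality $\kappa$ to which
Theorem \ref{many} applies. The proof uses the classical condensation by
finite distance (see [Ro]).

\begin{proposition}\label{ranks}
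For every infinite cardinal $\lambda$, the chain $\lambda\times\Q$ has
$2^\lambda$ increasing automorphisms of pairwise distinct ranks.
\end{proposition}
\begin{proof}
For $S\subseteq\lambda$, let $\Delta_S=\sum_{\alpha<\lambda}B_\alpha$,
where $B_\alpha=\Z$ for $\alpha\in S$ and $B_\alpha=\Z^{<0}$ otherwise. By
Cantor's theorem $B_\alpha\times\Q\simeq\Q$, so
$\Delta_S\times\Q\simeq\lambda\times\Q$. The automorphism
$(d,q)\mapsto(d,q+1)$ of $\Delta_S\times\Q$ is increasing and has rank
$\Delta_S$.

It remains to recover $S$ from the order type of $\Delta_S$. No summand has
a least element, so two points lie in the same summand exactly when only
finitely many points lie between them. The order therefore determines the
summands. They are well-ordered, so it also determines the index $\alpha$
of each. Finally, $\alpha\in S$ exactly when $B_\alpha$ has no greatest
element.
\end{proof}

\section{Models of prescribed cardinality.}
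Without assumptions on cardinal arithmetic, $K$ may be too large. We cut it
down by a Skolem hull, arranged so that one hull serves for all the
exponentials.

\begin{theorem}\label{all}
For every infinite cardinal $\lambda$ there is a real closed field $F$ of
cardinality $\lambda$ with $2^\lambda$ exponentials which agree on the
valuation ring, have pairwise distinct exponential ranks, and each make $F$
a model of $T_{\exp}$.
\end{theorem}
\begin{proof}
Construct $K$ from $\kappa=\aleph_1$ and $\Gamma_0=\lambda\times\Q$. Let
$L=\log_{\rm id}$, and let $p:K\to\Neg K$ be the projection along $R_v$. Let
$F$ be the closure of $\{x_a\mid a\in\Gamma_0\}$ under $L$, $L^{-1}$, $p$
and the countably many functions definable without parameters in $(K,e)$.
Then $\card F=\lambda$. Being an o-minimal expansion of a real closed
field, $(K,e)$ has definable Skolem functions [D, Chapter 6]. Hence $(F,e)$
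is an elementary substructure of it, and so a model of $T_e$.

Let $\sigma$ be an increasing automorphism of $\Gamma_0$, and take $\tau$ as
in Proposition \ref{extend}. The map
$\varphi(\sum y_gt^g)=\sum y_gt^{\hat\tau g}$ is an automorphism of the
ordered field $K$. It commutes with $p$ and with the evaluation of real
power series, hence with $e$ and with $\log$ on $U$. Since $\hat\tau=\tau$
on $G^{<0}$, we have
\[\varphi(Lt^g)=-\sum g_\gamma t^{\tau\gamma}=L(\varphi t^g)\,,\]
so $\varphi$ commutes with $L$ as well. It permutes the $x_a$, and therefore
$\varphi(F)=F$.

By (\ref{log}), $\log_\tau=\theta\circ L$, where
$\theta(z)=\varphi(pz)+(z-pz)$. The inverse of $\theta$ is given by the same
formula with $\varphi^{-1}$ in place of $\varphi$, so $\theta(F)=F$. Thus
$\exp_\tau$ restricts to an exponential on $F$. It agrees with $e$ on
$[-1,1]$ and inherits (GA), so $(F,\exp_\tau)\models T_{\exp}$ by (B). As
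$F$ contains all the $x_a$, the hypotheses of Lemma \ref{main} hold in $F$,
and the rank is that of $(\Gamma_0,\sigma)$. Now let $\sigma$ range over the
automorphisms of Proposition \ref{ranks}.
\end{proof}

\bigskip\noindent{\bf References}
{\small
\begin{list}{}{\setlength{\labelwidth}{7.5em}\setlength{\labelsep}{0em}%
\setlength{\leftmargin}{7.5em}\setlength{\itemsep}{0pt}}
\item[{[B--K--M--M]}\hfill] Berarducci, A. -- Kuhlmann, S. -- Mantova, V. --
Matusinski, M.: {\it Exponential fields and Conway's omega-map},
arXiv:1810.03029
\item[{[D]}\hfill] van den Dries, L.: {\it Tame Topology and O-minimal
Structures}, London Math.\ Soc.\ Lecture Note Series {\bf 248}, Cambridge
University Press (1998)
\item[{[D--M--M]}\hfill] van den Dries, L. -- Macintyre, A. -- Marker, D.:
{\it The elementary theory of restricted analytic fields with
exponentiation}, Ann.\ of Math.\ {\bf 140} (1994), 183--205
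\item[{[K--K]}\hfill] Kuhlmann, F.-V. -- Kuhlmann, S.: {\it The exponential
rank of nonarchimedean exponential fields}, arXiv:math/9708212
\item[{[K--K--S]}\hfill] Kuhlmann, F.-V. -- Kuhlmann, S. -- Shelah, S.:
{\it Exponentiation in power series fields}, Proc.\ Amer.\ Math.\ Soc.\
{\bf 125} (1997), 3177--3183
\item[{[K--S]}\hfill] Kuhlmann, S. -- Shelah, S.: {\it $\kappa$-bounded
exponential-logarithmic power series fields}, Ann.\ Pure Appl.\ Logic
{\bf 136} (2005), 284--296; arXiv:math/0512220
\item[{[N]}\hfill] Neumann, B.~H.: {\it On ordered division rings}, Trans.\
Amer.\ Math.\ Soc.\ {\bf 66} (1949), 202--252
\item[{[Re]}\hfill] Ressayre, J.-P.: {\it Integer parts of real closed
exponential fields}, in: Arithmetic, Proof Theory, and Computational
Complexity, Oxford University Press (1993), 278--288
\item[{[Ro]}\hfill] Rosenstein, J.~G.: {\it Linear Orderings}, Academic
Press (1982)
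\item[{[W]}\hfill] Wilkie, A.~J.: {\it Model completeness results for
expansions of the ordered field of real numbers by restricted Pfaffian
functions and the exponential function}, J.\ Amer.\ Math.\ Soc.\ {\bf 9}
(1996), 1051--1094
\end{list}}
\end{document}
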